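# Symmetries of toral automorphisms by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Roberts determined the centralizer in GL(n,ℤ) of a matrix with simple spectrum by reducing the problem to Dirichlet's unit theorem. We give a short, self-contained proof that assumes neither the unit theorem nor Minkowski's theorem. It uses no volumes, no estimates for algebraic norms and no maximal orders. The key step is one division with remainder, which shows that certain shortest elements all divide one fixed integer. The unit theorem for arbitrary orders follows as a special case.

## 1. Introduction

For an n×n integer matrix M, let

$$\mathcal S(M)=\{A\in \mathrm{GL}(n,\mathbb Z): AM=MA\}.$$

**Theorem** (Baake–Roberts [1, Theorem 1]). *Suppose that M has n distinct eigenvalues. Factor its characteristic polynomial as $P=P_1\cdots P_\ell$ into monic irreducible integer polynomials. Let $P_i$ have $s_i$ real roots and $t_i$ pairs of non-real roots. Then*

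$$\mathcal S(M)\cong T\times\mathbb Z^r,\qquad r=\sum_{i=1}^{\ell}(s_i+t_i-1),$$

*where T is a finite abelian group of even order with at most ℓ generators.*

The theorem is stated in [1] for M ∈ GL(n,ℤ). As noted in Section 3.3 of that paper, unimodularity is not needed, and we do not assume it.

### Earlier proofs

Baake and Roberts split ℚ[M] into number fields, compare 𝒮(M) with the unit groups of their maximal orders, and quote Dirichlet's unit theorem for orders. Katok, Katok and Schmidt [2, Proposition 3.7] also deduce the irreducible case from the unit theorem, as do later accounts [3, 4]. The difficulty lies in that citation. The fair benchmark is therefore the reduction together with a proof of the unit theorem.

The short modern proofs of the unit theorem [6, 7, 8] construct units as follows.

1. Apply Minkowski's lattice point theorem to a family of regions whose volume is fixed in terms of the covolume of the ring.
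2. Deduce that the resulting elements have bounded algebraic norm.
3. Show that elements of bounded norm fall into finitely many classes modulo units.

Dirichlet's own proof [5] predates Minkowski's theorem. It reaches the same norm bound through a quantitative box principle with the exact exponent.

### What is new

We bypass the norm bound. In a Euclidean ring, a smallest nonzero element divides 1, because the remainder would be smaller still. In ℤ[x]/(p), with p monic and irreducible, division with remainder is possible after multiplying the dividend by a positive integer no larger than a fixed N. Moreover, the remainder is smaller than the divisor at every root of p at once. So a shortest element subject to upper bounds at the roots divides N!, whatever those bounds are.

| Task | Standard route | This proof |
|---|---|---|
| Find elements that are small at all but one place | Minkowski's theorem with a volume computation, or a count with the exact exponent | The box principle, with no rate |
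| Put them in finitely many classes | A norm bound, then finiteness for each norm | One division with remainder, then residues modulo one integer |
| Pass from number fields to matrices | Split ℚ[M] and compare unit groups of orders | The formula U = I + q(M)f(M) |

I know of no earlier proof of the Theorem, or of the unit theorem, along these lines.

Several ingredients are classical. Lemma 1 is Dirichlet's box principle. Its use as a substitute for Euclid's algorithm comes from Hurwitz's proof that the class number is finite [9, Chapter 12, §2]. Minimal elements go back to Voronoi, and their finiteness modulo units is usually derived from Minkowski's bound; see [10]. Shortest vectors also appear in the proof of the unit theorem by Bost and Künnemann [11]. Dividing two congruent elements is the classical device for Pell's equation. The logarithmic map and the spanning argument of Section 4 are due to Dirichlet and Minkowski.

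We assume only linear algebra, Gauss's lemma, Bézout's identity in ℚ[x], and the fact that a subgroup of ℤᵈ is free of rank at most d.

## 2. The box principle

Let V be a finite-dimensional real normed space. A *lattice* in V is the ℤ-span of a basis. It has finitely many points in each bounded set.

**Lemma 1.** *For every lattice Λ ⊂ V and every ε > 0 there is an integer N with the following property. For each v ∈ V there are an integer k with 1 ≤ k ≤ N and a point b ∈ Λ such that ‖kv − b‖ < ε.*

*Proof.* Cover the parallelepiped spanned by a basis of Λ with finitely many sets of diameter less than ε, say N of them. Translate each of 0, v, …, Nv into the parallelepiped by an element of Λ. Two of them land in the same set. Subtract. ∎

**Lemma 2.** *A subgroup Γ ⊂ V that spans V and has finitely many points in each bounded set is a lattice.*

*Proof.* Choose a basis of V inside Γ, and let Λ be its ℤ-span. Choose ε > 0 so that Γ has no nonzero element of norm less than ε. For v ∈ Γ, the element kv − b of Lemma 1 lies in Γ and so is zero. Thus Λ ⊂ Γ ⊂ (1/N!)Λ. Hence Γ is free of rank dim V, and any ℤ-basis of it is a basis of V. ∎

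## 3. Constructing symmetries

Fix a complex eigenbasis of M. A matrix A commuting with M preserves each eigenline, so it is diagonal in this basis. Write $A_\mu$ for its eigenvalue on the μ-eigenline of M.

**Proposition.** *Write P = pq with p monic and irreducible. Let λ be a root of p, and let F be the set of roots of p other than $\lambda$ and $\bar\lambda$. Then some U ∈ 𝒮(M) satisfies*

$$|U_\mu|<1\quad\text{for }\mu\in F,\qquad\qquad U_\mu=1\quad\text{whenever }q(\mu)=0.$$

*Proof.* The ring R = ℤ[x]/(p) is a lattice in the algebra V = ℝ[x]/(p). Elements of V can be evaluated at the roots of p. These roots are distinct, so

$$\|h\|=\max_{p(\mu)=0}|h(\mu)|$$

is a norm on V.

Every nonzero a ∈ R divides a positive integer in R. To see this, write Bézout's identity for a and the irreducible polynomial p, and clear denominators. In particular, a is invertible in V and vanishes at no root of p.

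For 0 < ε ≤ 1, put

$$E_\varepsilon=\{a\in R\setminus\{0\}: |a(\mu)|<\varepsilon\text{ for all }\mu\in F\}.$$

**Step 1: $E_\varepsilon$ is not empty.** The polynomial $\prod_{\mu\in F}(x-\mu)$ is real and does not vanish at λ. Scale it to an element w ∈ V of norm 1. Lemma 1 gives k ≥ 1 and a ∈ R with ‖kw − a‖ < ε. Since ‖kw‖ ≥ 1, we have a ≠ 0. Since w vanishes on F, we have $a\in E_\varepsilon$.

As R is a lattice, $E_\varepsilon$ therefore has a *shortest* element, meaning one that minimizes ‖·‖.

**Step 2: all shortest elements divide one integer.** Let N be the integer given by Lemma 1 for the lattice R and tolerance 1. It does not depend on ε. Let a be a shortest element of $E_\varepsilon$. Applying the lemma to $a^{-1}\in V$ gives 1 ≤ k ≤ N and b ∈ R with $\|ka^{-1}-b\|<1$. Multiplying by a, we get

$$|(k-ab)(\mu)|<|a(\mu)|\qquad\text{at every root }\mu\text{ of }p.$$

If the remainder k − ab were nonzero, it would be a shorter element of $E_\varepsilon$. So ab = k, and **a divides N! in R**.

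**Step 3: divide two congruent shortest elements.** For each j ≥ 1, choose a shortest element $a_j$ of $E_{1/j}$. Since P has distinct roots, q is nonzero in R, and so it divides a positive integer c. By Step 2, every $a_jq$ divides m = c·N!.

The ring R/mR is finite, so some residue class contains $a_j$ for infinitely many j. Fix one such element a. Take a′ = $a_j$ in the same class, with j so large that

$$|a'(\mu)|<|a(\mu)|\qquad\text{for all }\mu\in F.$$

Both aq and a′q divide m, and hence divide a′ − a. So there are f, g ∈ ℤ[x] such that, in R,

$$a'=a(1+qf),\qquad a=a'(1+qg).$$

Define integer matrices commuting with M by

$$U=I+q(M)f(M),\qquad U'=I+q(M)g(M).$$

At a root μ of q, both have eigenvalue 1. At a root μ of p, their eigenvalues are a′(μ)/a(μ) and a(μ)/a′(μ), respectively. Hence UU′ = I. So U lies in 𝒮(M) and has the required eigenvalues. ∎

## 4. Proof of the Theorem

Let $\Sigma_i$ be the set of roots of $P_i$, and let Σ be the union of these sets. The group 𝒮(M) is abelian, since its elements are simultaneously diagonal. Consider the homomorphism

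$$L:\mathcal S(M)\to\mathbb R^\Sigma,\qquad L(A)=(\log|A_\mu|)_{\mu\in\Sigma}.$$

A bound on L(A) bounds the entries of A in the fixed eigenbasis, and hence its integer entries in the standard basis. So T = ker L is finite, and Γ = im L has finitely many points in each bounded set.

**The image lies in a space of dimension r.** Put

$$H=\Big\{y\in\mathbb R^\Sigma:\ y_{\bar\mu}=y_\mu\text{ for all }\mu,\quad \sum_{\mu\in\Sigma_i}y_\mu=0\text{ for all }i\Big\}.$$

Then dim H = r. Let A ∈ 𝒮(M). Since A is real, $A_{\bar\mu}=\overline{A_\mu}$.

The space $W_i=\ker P_i(M)\subset\mathbb R^n$ is defined by rational equations. Its integer points therefore span it, and they form a lattice by Lemma 2. Both A and A⁻¹ preserve this lattice, so

$$\prod_{\mu\in\Sigma_i}A_\mu=\det(A|_{W_i})=\pm1.$$

Thus Γ ⊂ H.

**The image spans H.** Let y ∈ H be orthogonal to Γ. Fix i, and choose $\lambda\in\Sigma_i$ with $y_\lambda$ least. Take U from the Proposition with $p=P_i$ and this λ. The vector L(U) vanishes outside $\Sigma_i$ and has coordinate sum zero, so

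$$0=\langle y,L(U)\rangle=\sum_{\mu\in\Sigma_i}(y_\mu-y_\lambda)\log|U_\mu|.$$

The terms with $\mu\in\{\lambda,\bar\lambda\}$ vanish. In every other term, $y_\mu-y_\lambda\ge0$ and $\log|U_\mu|<0$. Therefore y is constant on $\Sigma_i$. Its sum there is zero, so it vanishes there. This holds for every i, so y = 0.

By Lemma 2, Γ ≅ ℤʳ. Lifting a basis of Γ to the abelian group 𝒮(M) gives 𝒮(M) ≅ T × ℤʳ.

**The finite part.** The order e of T is even, because −I ∈ T.

Every A ∈ 𝒮(M) equals f(M) for some f ∈ ℚ[x]. Indeed, interpolation gives a complex polynomial f of degree less than n with f(M) = A. This equation is a rational linear system in the coefficients of f, so it also has a rational solution.

Choose one root $\lambda_i$ of each $P_i$. If $A_{\lambda_i}=f(\lambda_i)=1$ for every i, then every $P_i$ divides f − 1, and so A = I. Hence $A\mapsto(A_{\lambda_1},\dots,A_{\lambda_\ell})$ embeds T in the group of ℓ-tuples of e-th roots of unity, which is isomorphic to $(\mathbb Z/e\mathbb Z)^\ell$. The preimage of T in $\mathbb Z^\ell$ is generated by at most ℓ elements, and therefore so is T. ∎

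## 5. Two complements

### Dirichlet's unit theorem

**Corollary.** *Let 𝒪 be an order in a number field K with s real embeddings and t pairs of non-real embeddings. Then $\mathcal O^\times$ is the product of a finite cyclic group and $\mathbb Z^{s+t-1}$.*

*Proof.* Choose θ ∈ 𝒪 with K = ℚ(θ). Let M be the matrix of multiplication by θ in a ℤ-basis of 𝒪. Its characteristic polynomial is the minimal polynomial of θ, so ℓ = 1.

Each A ∈ 𝒮(M) is a rational polynomial in M, so it is multiplication by some u ∈ K. Such a multiplication maps 𝒪 onto itself exactly when $u\in\mathcal O^\times$. Thus $\mathcal S(M)\cong\mathcal O^\times$, and the Theorem applies. ∎

### Rational reversibility

For completeness, we also prove the reversibility criterion [1, Theorem 2]. It is independent of the above. It is classical linear algebra (compare [12]), and no novelty is claimed for it.

For a monic polynomial h with h(0) ≠ 0, put $h^*(x)=x^{\deg h}h(1/x)/h(0)$.

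**Criterion.** *A matrix M ∈ GL(n,ℤ) is conjugate to M⁻¹ in GL(n,ℚ) if and only if each of its invariant factors satisfies $h=h^*$. In that case the conjugating matrix can be chosen to be an involution.*

*Proof.* The invariant factors $h_1\mid\cdots\mid h_d$ are the unique nonconstant monic polynomials for which M is similar to multiplication by x on $\bigoplus_j\mathbb Q[x]/(h_j)$. Since M is invertible, we may replace ℚ[x] by B = ℚ[x, x⁻¹].

The substitution x ↦ x⁻¹ maps $B/(h_j)$ isomorphically onto $B/(h_j^*)$, and it turns multiplication by x⁻¹ into multiplication by x. So the invariant factors of M⁻¹ are $h_1^*\mid\cdots\mid h_d^*$. This proves the equivalence. When $h_j=h_j^*$ for all j, the substitution acts on each summand and is the required involution. ∎
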